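\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools,fullpage,hyperref}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spc}{\mathcal S}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Glo}{\mathrm{Glo}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\OrbSp}{\mathrm{OrbSp}^f}
\newcommand{\RepOrbSp}{\mathrm{RepOrbSp}^f}
\newcommand{\N}{\mathcal N}
\newcommand{\CC}{\mathcal C}
\newcommand{\CL}{\mathcal L}
\newcommand{\CP}{\mathcal P}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\B}{\mathbf B}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\Sph}{\mathbb S}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Glob}{Glob}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\PT}{PT}
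\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\laxlim}{laxlim^\dagger}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem*{un}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Globalizing and dualizing orbispectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the homotopy theories presented by Pardon's finite orbispectra. As our main result we prove his conjecture that finite representable orbispectra are the finite genuine parametrized spectra over the terminal orbispace. We also answer his question about the non-representable variant, by embedding it fully faithfully into global spectra. Both results come from one computation with the left adjoints that are freely adjoined when equivariant spectra are globalized by partially lax limits. Finally we characterize Pardon's duality by a universal property, formulated in terms of framed orbifold bordism.
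\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Pontryagin--Thom construction turns a closed manifold into a stable homotopy class. To do the same for a closed orbifold $X$, one needs a stable homotopy category which contains the Thom object $X^{-TX}$ and remembers the isotropy groups of $X$. Pardon \cite{Par23} has constructed two such categories by hand. The objects of both are the \emph{finite orbispectra}: symbols $(X,A)^{-\xi}$, where $(X,A)$ is a finite orbi-CW-pair and $\xi$ is a vector bundle on $X$. The morphisms are partially defined maps, stabilized with respect to vector bundles. Allowing all maps gives a category $\OrbSp$. Allowing only the \emph{representable} maps, those which are injective on isotropy groups, gives a category $\RepOrbSp$.

Pardon's identification of orbifold bordism with homotopical cobordism rests on the following form of Spanier--Whitehead duality.\footnote{References to \cite{Par23} follow the numbering of the arXiv version. All isotropy groups in this article are finite.}

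\begin{un}[{\cite[Theorem 1.3]{Par23}}]
The category $\RepOrbSp$ has a contravariant involution $D$, defined by two rules.
\begin{enumerate}
\item[(D1)] For a compact orbifold $X$ and a codimension zero suborbifold $A\subset\partial X$,
\[D((X,A)^{-\xi})=(X,\partial X\setminus A^\circ)^{\xi-TX}.\]
\item[(D2)] For a smooth embedding $i\colon (X,A)\to(Y,B)$ of such pairs, with $X$ meeting $\partial Y$ transversely and precisely in $A=X\cap B$, the morphism $Di$ is the collapse onto a tubular neighbourhood.
\end{enumerate}
\end{un}

These constructions come with three problems, all raised in \cite[\S\S1.4--1.5]{Par23}.
\begin{itemize}
\item Let $R(*)$ be the orbispace which is terminal for representable maps. Pardon conjectures that the Ind-completion of an $\infty$-categorical refinement of $\RepOrbSp$ is the category of parametrized spectra over $R(*)$. He constructs no such refinement, and does not show that $\RepOrbSp$ is triangulated.
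\item He considers it likely that there is a functor from $\OrbSp$ to the global spectra of \cite{Sch18}. He leaves open its construction, and whether one should expect it to be fully faithful.
\item He knows no universal property of $D$. In particular $D$ is not the dual for the smash product of orbispaces.
\end{itemize}
In this article we settle all three.

To state the results, write $\Glo$ for the $(2,1)$-category of finite connected groupoids $\B G$, and $\Orb$ for its wide subcategory of faithful functors. The $\infty$-categories $\Sp_G$ of genuine $G$-spectra form a diagram $\Sp_\bullet$ on $\Glo^{\op}$, from which we obtain
\[
\Sp(\N)=\lim_{\Orb^{\op}}\Sp_\bullet\qquad\text{and}\qquad \Sp_{\gl}=\laxlim_{\Orb^{\op}\subset\Glo^{\op}}\Sp_\bullet .
\]
Here $\N$ is Rezk's name \cite{Rez14} for the homotopy type of $R(*)$. The limit on the left is the $\infty$-category of genuine parametrized spectra over $\N$, and this is the meaning we give to the words of the conjecture. It is the finite group version of the $\infty$-category of orbispectra of Cnossen \cite{Cno23}, who records that its relation to Pardon's notion is unknown; see also \cite{KP26}. We call an object \emph{finite} if it lies in the smallest stable subcategory containing the suspension spectra $\Sigma^\infty_+\B G$. The partially lax limit on the right is the $\infty$-category of global spectra for the family of finite groups, by Linskens, Nardin and Pol \cite{LNP22}. Forgetting the inflation maps gives a functor $\Sp_\gl\to\Sp(\N)$, whose left adjoint we denote by $\mathrm L$.

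\begin{introthm}\label{A}
The category $\RepOrbSp$ is equivalent to the homotopy category of the finite objects of $\Sp(\N)$, by a functor which sends cofibre sequences to exact triangles. In particular $\RepOrbSp$ is triangulated, and it refines to a stable $\infty$-category whose Ind-completion is $\Sp(\N)$.
\end{introthm}

\begin{introthm}\label{B}
There is a fully faithful functor from $\OrbSp$ to the homotopy category of $\Sp_\gl$, under which $\RepOrbSp\to\OrbSp$ corresponds to $\mathrm L$. Its image consists of the objects $\mathrm LF$ with $F$ finite, and these are compact generators of $\Sp_\gl$. However, $\OrbSp$ admits no triangulation.
\end{introthm}

Left induction is fully faithful \cite[Theorem 4.5.1]{Sch18}, so $\OrbSp$ also embeds into the global stable homotopy category for all compact Lie groups.

The proofs use the main idea of Linskens \cite{Lin24}. Restriction of genuine spectra along a non-representable map need not have a left adjoint. Linskens shows that the missing adjoints can be added freely, and that the result, the \emph{globalization}, is given by partially lax limits. This tells us how to define both functors at once: push the inverse Thom object $S^{-\xi}$ forward along $X\to\N$ or along $X\to *$. The new adjoints are obtained abstractly in \cite{Lin24}, and our task is to compute maps into their values. We show that their values on genuine spectra can be computed from any representable approximation of the map. The bundles of linear embeddings which are implicit in Pardon's morphisms provide such approximations.

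Several ingredients have precedents. Juran \cite{Jur25} attaches global suspension spectra to orbifolds, and Brink and Lenz \cite{BL26} describe global Thom spectra as parametrized colimits, which is also the form our functor takes on objects. Stabilization by vector bundles on the source goes back to L\"uck and Oliver \cite{LO01}, and is compared with genuine stabilization for proper actions in \cite{DHLPS23} and \cite{Cno23}. The Thom spaces of embeddings which we use are the levels of the semifree orthogonal spectra of \cite[\S4.1]{Sch18}.

\subsection{Duality}
The tensor product of $\Sp(\N)$ is given on suspension spectra by the fibre product over $\N$, and not by the product of orbispaces. This is the correct product for duality, provided that maps to the unit are replaced by a trace.

\begin{introthm}\label{C}
There is a colimit preserving functor $\int\colon\Sp(\N)\to\Sp$, whose homotopy groups on finite objects are Pardon's framed bordism groups $\Omega^{\mathrm{fr}}_*$, with the following property. For $\X=(X,A)^{-\xi}$ as in \textup{(D1)} there is an equivalence
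\[
\map(D\X,F)\simeq\textstyle\int(\X\otimes F),
\]
natural in $F\in\Sp(\N)$ and in the embeddings of \textup{(D2)}.
\end{introthm}

Thus the functor which sends $\X$ to the object corepresenting $\Omega_0^{\mathrm{fr}}(\X\otimes-)$ is given by the two rules which define $D$. For finite $F$, the groups in Theorem~\ref{C} have a geometric description due to Pardon \cite[Theorem 1.7]{Par23}. Theorem~\ref{C} expresses this description as a universal property.

\subsection*{Organization}
In Section~\ref{sec:orb} we recall Pardon's categories. In Section~\ref{sec:glob} we recall globalization and compute its left adjoints. In Section~\ref{sec:thom} we construct the two comparison functors and prove that they are fully faithful. We determine their images in Section~\ref{sec:image}, which gives Theorems~\ref{A} and~\ref{B}. Finally we prove Theorem~\ref{C} in Section~\ref{sec:dual}.

\section{Finite orbispectra}\label{sec:orb}

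In this section we spell out the categories of \cite{Par23} in the form in which we will use them.

An \emph{orbispace} is a separated topological stack which is locally the quotient of a space by a finite group. A \emph{finite complex} is an orbispace built from finitely many cells $D^k\times\B G$ along representable attaching maps. We allow the cells to be attached in any order, which gives no new homotopy types. Vector bundles are real and carry metrics, and embeddings of bundles are isometric. We write $\DD\eta$ and $\Sph\eta$ for the disc and sphere bundles of $\eta$.

\begin{definition}
A vector bundle is \emph{ample} if it has constant rank and every fibre contains all irreducible representations of the isotropy group.
\end{definition}

Every finite complex $X$ has an ample bundle $\rho$ by \cite[Theorem 1.1]{Par22}. If $\rho$ has rank $m$, its frame bundle $P$ is a finite $O(m)$-cell complex and $X=P/O(m)$. Moreover any vector bundle on a compact subspace of $X$ embeds into a multiple of $\rho$. This holds near each point by ampleness, and local embeddings are combined using a partition of unity.

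\begin{definition}\label{def:map}
Let $\X=(X,A)^{-\xi}$ and $\Y=(Y,B)^{-\zeta}$ be finite pairs with vector bundles. A \emph{map} $g\colon\X\to\Y$ consists of
\begin{enumerate}
\item an open set $U\subset X$ and a closed set $A^+\supset A$ with $X=U\cup\operatorname{int}A^+$;
\item a map $f\colon U\to Y$, an embedding $\varphi\colon f^*\zeta\to\xi|_U$, and a section $s$ of the orthogonal complement of $\varphi$.
\end{enumerate}
We require that for some $\varepsilon>0$, each point of $U\cap A^+$ satisfies $f\in B$ or $|s|\geq\varepsilon$. The composite with a second map $(U',B^+,f',\varphi',s')$ is
\[
(f^{-1}U',\ A^+\cup f^{-1}B^+,\ f'f,\ \varphi\circ f^*\varphi',\ s+\varphi(f^*s')).
\]
A homotopy is a map out of $(X\times[0,1],A\times[0,1])^{-\xi}$. We write $\CP_*$ for the category of homotopy classes of maps, and $\CP_\N$ for the variant in which $f$ is representable in all maps and homotopies.
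\end{definition}

Note that shrinking $U$ or enlarging $A^+$, subject to these conditions, does not change the homotopy class.

\begin{definition}
For a bundle $\eta$ on $X$ put $\X_\eta=(\DD\eta,\DD\eta|_A\cup\Sph\eta)^{-\xi-\eta}$. The \emph{Thom map} $w_\eta\colon\X_\eta\to\X$ is given by the projection, the inclusion $\xi\subset\xi\oplus\eta$ and the tautological section of $\eta$. The categories $\OrbSp$ and $\RepOrbSp$ are the localizations of $\CP_*$ and $\CP_\N$ at the Thom maps.
\end{definition}

The following lemma is the reason why morphisms can be described as in \cite{Par23}, by passing to Thom spaces of the source. We include the argument.

\begin{lemma}\label{lem:ore}
In either localization, any two morphisms $\X\to\Y$ can be written as $gw^{-1}$ and $g'w^{-1}$, where $g$ and $g'$ are maps and $w$ is a composite of Thom maps.
\end{lemma}

\begin{proof}
It suffices to verify the Ore condition: given a map $g\colon\X\to\Y$ and a bundle $\eta$ on $Y$, there are $\theta$ and $h\colon\X_\theta\to\Y_\eta$ with $w_\eta h\simeq gw_\theta$. After shrinking $U$ we may embed $f^*\eta$ into a bundle $\theta$ defined on all of $X$. For $t\in\DD\theta|_U$ write $t=t'+t''$ with $t'\in f^*\eta$ and $t''\perp f^*\eta$. Let $h$ consist of the closed set $\DD\theta|_{A^+}\cup\Sph\theta$, the map
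\[
\DD\theta|_U\to\DD\eta,\qquad t\mapsto 2t'/\max(1,2|t'|),
\]
the sum of the two embeddings, and the section $s+t''$. This is a map because $|t|=1$ implies $|t'|\geq\frac12$ or $|t''|\geq\frac12$. It is representable if $g$ is. Finally $w_\eta h$ and $gw_\theta$ differ by rescaling $t'$ and enlarging the closed set.
\end{proof}

\section{Globalization and its left adjoints}\label{sec:glob}

In this section we recall globalization and prove the two facts about it which we need, Proposition~\ref{prop:key} and Lemma~\ref{lem:SW}.

\subsection{Recollection}
Let $\Spc_\gl$ be the $\infty$-category of presheaves on $\Glo$. A map of global spaces is \emph{faithful} if it is right orthogonal to all quotient maps $\B G\to\B(G/N)$. We write $\Spc(X)\subset(\Spc_\gl)_{/X}$ for the full subcategory of faithful maps, so that $\Spc(\B G)$ is the $\infty$-category of $G$-spaces. A \emph{point} of $X$ is a map $x\colon\B G\to X$.

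An orbispace $X$ determines the global space $\B G\mapsto|\Map(\Delta^\bullet\times\B G,X)|$, which we denote by the same letter. All orbispaces we use are quotients $M/\Gamma$ by compact Lie groups, for which
\[
(M/\Gamma)(\B G)\simeq\coprod_{[\alpha\colon G\to\Gamma]}(M^{\alpha(G)})_{hC_\Gamma(\alpha)} .
\]
We use the following standard consequences; see \cite{GH07,Rez14,GM23}.
\begin{enumerate}
\item[(O1)] Passing to global spaces is homotopy invariant, sends open covers and cell attachments to colimits, and preserves products and pullbacks of fibre bundles. It sends representable maps to faithful maps, and every orbispace is the colimit of its faithful points.
\item[(O2)] $\Spc(M/\Gamma)$ is the $\infty$-category of presheaves on the orbit category of $\Gamma$, sliced over the fixed point presheaf of $M$.
\end{enumerate}
The global space $\N$ sends $\B G$ to the \emph{set} of normal subgroups of $G$. It is the colimit of its faithful points, which form the category $\Orb$. Taking kernels defines a faithful map $X\to\N$ for each orbispace $X$, and representable maps commute with these. Since $\N$ is levelwise discrete, they do so in a unique way.

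A diagram $\CC\colon\Glo^{\op}\to\mathrm{Pr}^{\mathrm L}$ is \emph{equivariantly presentable} if restrictions along faithful maps have left adjoints which satisfy base change. It is \emph{globally presentable} if this holds for all maps. A transformation of such diagrams is \emph{equivariantly} or \emph{globally cocontinuous} if it commutes with the respective left adjoints. The diagrams $\Spc_\bullet$ and $\Sp_\bullet$ are equivariantly presentable, and $\Sigma^\infty_+$ is equivariantly cocontinuous \cite{CLL23}.

\begin{theorem}[{\cite[4.6, 4.7, 4.11 and Theorem B]{Lin24}}]\label{thm:lin}
Let $\CC$ be equivariantly presentable, and put
\[\Glob(\CC)_G=\laxlim_{(\Glo_{/\B G})^{\op}}\CC,\]
with the faithful maps marked. Then $\Glob(\CC)$ is globally presentable, and $\Glob$ sends equivariantly cocontinuous functors to globally cocontinuous ones. The inclusion $\CC\subset\Glob(\CC)$ of the strict limit is fully faithful and equivariantly cocontinuous, with pointwise right adjoint given by evaluation at the identity of $\B G$. Moreover $\Glob(\Spc_\bullet)_G\simeq(\Spc_\gl)_{/\B G}$, and $\Glob(\Sp_\bullet)_G$ is the $\infty$-category of $G$-global spectra.
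\end{theorem}

\begin{notation}
We extend $\Sp_\bullet$ and $\Glob(\Sp_\bullet)$ to all global spaces by limits. This gives $\infty$-categories $\Sp(X)\subset\Sp_\gl(X)$, with $\Sp_\gl(*)=\Sp_\gl$. They are symmetric monoidal under the pointwise tensor product. For $E\in\Sp_\gl(X)$ and a point $x\colon\B G\to X$, we write $E_x\in\Sp_G$ for the value of $x^*E$ at the identity.
\end{notation}

Theorem~\ref{thm:lin} and the fact that colimits in these partially lax limits are pointwise give the following. For the passage from $\Glo$ to all global spaces see \cite{MW22,CLL23}.
\begin{enumerate}
\item[(G1)] For every $f\colon W\to X$ the functor $f^*\colon\Sp_\gl(X)\to\Sp_\gl(W)$ has a left adjoint $f_!$, and these satisfy base change. The subcategories $\Sp(-)$ are closed under colimits, tensor products, all $f^*$, and $f_!$ for faithful $f$.
\item[(G2)] The functor $E\mapsto E_x$ preserves colimits, and $\map(x_!F,E)\simeq\map_G(F,E_x)$ for $F\in\Sp_G$.
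\item[(G3)] The functor $\Sigma^\infty_+\colon(\Spc_\gl)_{/X}\to\Sp_\gl(X)$ commutes with colimits, $f^*$ and $f_!$. We have $(\Sigma^\infty_+W)_x\simeq\Sigma^\infty_+W_x$, where $W_x$ is the $G$-space whose $H$-fixed points are the lifts of $\B H\to\B G\to X$ to $W$.
\end{enumerate}
The projection formula for $f_!$ holds formally for tensoring with invertible objects. For faithful $f$ it holds in $\Sp(-)$, by base change to the case of $G$-spectra.

Suppose that $X$ is an orbispace or $\N$. Then the objects $x_!\one$, for faithful points $x$, are compact generators of $\Sp(X)$. An object of $\Sp(X)$ is \emph{finite} if it lies in the stable subcategory which they generate. An object of $\Spc(X)_*$ is \emph{finite} if it is built from the $x_!S^0$ by finite colimits.

\subsection{Computing the left adjoints}

\begin{definition}
A morphism in $\Sp_\gl(X)$ or in $(\Spc_\gl)_{/X}$ is an \emph{orbital equivalence} if $(-)_x$ inverts it for every faithful point $x$.
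\end{definition}

By (G2), if $X$ is an orbispace and $F\in\Sp(X)$ is finite, then $\map(F,-)$ preserves colimits in $\Sp_\gl(X)$ and inverts orbital equivalences.

\begin{proposition}\label{prop:key}
Let $p_X\colon X\to Z$ and $p_Y\colon Y\to Z$ be maps from orbispaces to a global space, and let $\CL\in\Sp(Y)$. For $(a,b)\colon W\to X\times_ZY$ put $\Lambda(W)=a_!b^*\CL\in\Sp_\gl(X)$. Then $\Lambda$ preserves colimits, it sends orbital equivalences over $X$ to orbital equivalences, and
\[\Lambda(X\times_ZY)\simeq p_X^*p_{Y!}\CL.\]
\end{proposition}

\begin{proof}
The last claim is base change. The first holds because $\map(\Lambda(W),E)\simeq\map(b^*\CL,a^*E)$ sends colimits in $W$ to limits.

Now fix an orbital equivalence $W\to W'$. The objects $\CL$ for which $\Lambda(W)\to\Lambda(W')$ is an orbital equivalence are closed under shifts and colimits. So we may assume $\CL=y_!\one$ for a faithful point $y\colon\B K\to Y$. By (G3) the map is then the suspension spectrum of $W\times_Y\B K\to W'\times_Y\B K$. This is a base change of $W\to W'$ in $(\Spc_\gl)_{/X}$. The functors $(-)_x$ preserve pullbacks, so it is an orbital equivalence, and we conclude by (G3).
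\end{proof}

\subsection{Thom objects}
Let $T\to X$ be a representable map of orbispaces and $T_0\subset T$ a subspace. We write $\pair{T,T_0}\in\Spc(X)_*$ for the pushout $T\sqcup_{T_0}X$, and often also for its suspension spectrum. For a closed set $K\subset X$ and a vector bundle $\xi$ we put
\[
c_K=\pair{X,X\setminus K},\qquad S^\xi=\pair{\xi,\xi\setminus0}.
\]
The object $S^\xi$ is a representation sphere at every point, so it has an inverse $S^{-\xi}\in\Sp(X)$. For open subspaces $T_0\subset T$ and $T_0'\subset T'$, (O1) gives maps
\begin{equation}\label{eq:prod}
\pair{T\times_XT',\ T_0\times_XT'\cup T\times_XT_0'}\to\pair{T,T_0}\wedge\pair{T',T_0'}.
\end{equation}
They are natural in the pairs, associative, commutative and compatible with pullback. They specialize to equivalences $S^{\xi\oplus\eta}\simeq S^\xi\wedge S^\eta$ and to diagonals $c_{K\cap K'}\to c_K\wedge c_{K'}$.

The next lemma is of the kind proved in \cite{DHLPS23,Cno23}.

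\begin{lemma}\label{lem:SW}
Let $\rho$ be an ample bundle on a finite complex $X$, and let $T,T'\in\Spc(X)_*$ with $T$ finite. Then
\[
\colim_l\Map(T\wedge S^{l\rho},T'\wedge S^{l\rho})\to\Map(\Sigma^\infty T,\Sigma^\infty T')
\]
is an equivalence.
\end{lemma}

\begin{proof}
Both sides send finite colimits in $T$ to limits, so we may assume $T=x_!S^0$ with $x\colon\B G\to X$ faithful. The map is then
\[\colim_l\Map_G(S^{l\rho_x},T'_x\wedge S^{l\rho_x})\to(\Omega^\infty\Sigma^\infty T'_x)^G.\]
This is an equivalence because the $l\rho_x$ exhaust a complete $G$-universe.
\end{proof}

\section{Orbispectra as Thom spectra}\label{sec:thom}

We now treat both of Pardon's categories at once. Let $Z$ be either $*$ or $\N$, and write $p_X\colon X\to Z$ for the structure map of an orbispace. All maps $g$ in this section are maps of $\CP_Z$, and all are given by data as in Definition~\ref{def:map}.

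\subsection{The comparison functor}

\begin{construction}\label{con:Th}
For $\X=(X,A)^{-\xi}$ define
\[
\CL_\X=\pair{X,A}\otimes S^{-\xi}\in\Sp(X),\qquad \Th_Z\X=p_{X!}\CL_\X\in\Sp_\gl(Z).
\]
The object $\CL_\X$ is finite: it is built from objects $x_!S^{-V}$, and $S^{-V}$ is built from orbits because orbits of finite groups are self-dual.

To define $\Th_Z$ on morphisms we use cohomology with supports. For $E\in\Sp_\gl(Z)$, an orbispace $U$ with a bundle $\xi$, and a closed set $K\subset U$, put
\[E^\xi_K(U)=[c_K,S^\xi\otimes p_U^*E].\]
By (O1) this group does not change when $U$ is replaced by an open neighbourhood of $K$. Call a compact set $K\subset X\setminus A$ \emph{large} if $X\setminus K$ deformation retracts onto $A$. Large sets are cofinal, by the usual construction of neighbourhoods of subcomplexes, applied equivariantly to a frame bundle. Hence
\[
[\Th_Z\X,E]\cong\colim_{K\subset X\setminus A}E^\xi_K(X).
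\]
A section $s$ of a bundle $\nu$ is a map of pairs $(U,U\setminus s^{-1}(0))\to(\nu,\nu\setminus0)$. It therefore defines an Euler class $e(s)\colon c_{s^{-1}(0)}\to S^\nu$. Naturality of \eqref{eq:prod} gives $e(s\oplus s')=e(s)\cup e(s')$.

Now let $g\colon\X\to\Y$ be a map, let $\nu$ be the complement of $\varphi$, and let $J\subset Y\setminus B$ be compact. The set $K=f^{-1}(J)\cap s^{-1}(0)$ is closed in $U$ and disjoint from $A^+$. It lies in the compact subset $X\setminus\operatorname{int}A^+$ of $U$, so it is compact. Using $f^*\zeta\oplus\nu\cong\xi$ we define
\[
g^*\colon E^\zeta_J(Y)\to E^\xi_K(U)\cong E^\xi_K(X),\qquad u\mapsto f^*u\cup e(s).
\]
This is natural in $J$ and $E$, and so defines $\Th_Z(g)\colon\Th_Z\X\to\Th_Z\Y$ by the Yoneda lemma. Explicitly, for large $J$ the map $\Th_Z(g)$ is the composite
\begin{equation}\label{eq:Thg}
p_{X!}\CL_\X\to p_{U!}(\pair{U,U\setminus K}\otimes S^{-\xi})\to p_{Y!}f_!f^*\CL_\Y\to p_{Y!}\CL_\Y
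\end{equation}
of the collapse, the map induced by $f$ and $e(s)$, and the counit.
\end{construction}

\begin{lemma}
Construction~\ref{con:Th} defines a functor from $\CP_Z$ to the homotopy category of $\Sp_\gl(Z)$ which inverts the Thom maps.
\end{lemma}

\begin{proof}
Compatibility with composition is the identity
\[f^*(f'^*u\cup e(s'))\cup e(s)=(f'f)^*u\cup e(f^*s'\oplus s).\]
Homotopy invariance follows, since the two ends of a cylinder are sections of the projection, which induces an isomorphism. Finally the pushforward of $\pair{\DD\eta,\DD\eta|_A\cup\Sph\eta}$ to $X$ is $\pair{X,A}\wedge S^\eta$. Under this identification the Euler class of the tautological section is the identity of $S^\eta$. So $w_\eta^*$ is the suspension isomorphism $u\mapsto u\otimes S^\eta$.
\end{proof}

\subsection{Unstable maps}
Fix $\X$ and $\Y$ with $\xi$ and $\zeta$ ample. We use the functor $\Lambda$ of Proposition~\ref{prop:key} for $\CL=\CL_\Y$.

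\begin{construction}\label{con:T}
For a bundle $V$ on $X$, let $\Emb(V)\to X\times Y$ be the fibre bundle of embeddings $\zeta_y\to V_x$. Let $\nu$ be the complement of the tautological embedding. Define a global space
\[
W(V)=\Emb(V)\times_{X\times Y}(X\times_ZY),
\]
with projections $a$ to $X$ and $b$ to $Y$. The isotropy groups of $Y$ act freely on embeddings, so $\Emb(V)\to X$ is representable. The diagonal of $Z$ is a faithful monomorphism. Hence $W(V)$ is a subobject of $\Emb(V)$ and $a$ is faithful. We put
\[
T(V)=a_!(b^*\pair{Y,B}\wedge S^\nu)\in\Spc(X)_*.
\]
The isomorphism $b^*\zeta\oplus\nu\cong a^*V$ gives
\begin{equation}\label{eq:T}
\Sigma^\infty T(V)\simeq\Lambda(W(V))\otimes S^V.
\end{equation}
The inclusion $W(V)\to W(V\oplus\eta)$ pulls $\nu$ back to $\nu\oplus a^*\eta$, and so induces a map $\sigma\colon T(V)\wedge S^\eta\to T(V\oplus\eta)$. Under \eqref{eq:T}, the map $\Sigma^\infty\sigma$ is obtained by applying $\Lambda$ to this inclusion and tensoring with $S^{V\oplus\eta}$.

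Choose a large $J\subset Y\setminus B$, and let $J_0\subset\nu$ be the zero section over $J$. Then $T(\xi)$ is the part of $\pair{\nu,\nu\setminus J_0}$ which lies over $W(\xi)$. A map $g\colon\X\to\Y$ gives a section $(f,\varphi)\colon U\to W(\xi)$ of $a$ over $U$, and $s$ lifts it to a map of pairs $(U,U\setminus K)\to(\nu,\nu\setminus J_0)$. We obtain
\[
\PT(g)\colon\pair{X,A}\to c_K\simeq\pair{U,U\setminus K}\to T(\xi).
\]
\end{construction}

This construction has two properties.
\begin{enumerate}
\item[(a)] Under \eqref{eq:T}, the composite of $\Sigma^\infty\PT(g)$ with $\Lambda(W(\xi))\to p_X^*\Th_Z\Y$ is adjoint to $\Th_Z(g)$. Indeed $f=b\circ(f,\varphi)$, so the counit for $f$ in \eqref{eq:Thg} is the counit for $(f,\varphi)$ followed by the counit for $b$.
\item[(b)] After pushing forward from $\DD\eta$ to $X$, we have $\PT(gw_\eta)=\sigma\circ(\PT(g)\wedge S^\eta)$. Indeed both are induced by the map of pairs which sends $t\in\DD\eta|_U$ to $(f,\varphi\oplus0,s\oplus t)$.
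\end{enumerate}

\begin{lemma}\label{lem:unstable}
The map $\PT\colon\CP_Z(\X,\Y)\to[\pair{X,A},T(\xi)]$ is a bijection.
\end{lemma}

\begin{proof}
Let $\xi$ and $\zeta$ have ranks $m$ and $n$ and frame bundles $P$ and $P'$, and put $\Gamma=O(m)$. Let $N$ be the compact $\Gamma$-space $P'\times_{O(n)}\Emb(\R^n,\R^m)$, so that $\Emb(\xi)=(P\times N)/\Gamma$. We regard $\nu$ as a $\Gamma$-bundle on $N$, and we denote subsets of $X$ and their preimages in $P$ by the same letters. The data $(f,\varphi,s)$ then amount to a $\Gamma$-map $g\colon U\to\nu$. The condition of Definition~\ref{def:map} says that $g$ sends $U\cap A^+$ into
\[\partial_\varepsilon=\nu|_B\cup\{|s|\geq\varepsilon\}.\]

For a finite subgroup $H\subset\Gamma$, a point of $N^H$ determines an $H$-invariant $n$-plane in $\R^m$. If $Z=\N$, let $N_Z^H$ be the set of points for which $H$ acts faithfully on this plane. If $Z=*$, let $N_Z^H=N^H$. These sets are open and closed in $N^H$, and they form a subpresheaf $N_Z$ of the fixed point presheaf of $N$. Under (O2), $W(\xi)$ corresponds to $P\times N_Z$. A map $g$ belongs to $\CP_Z$ exactly when each $U^H$ is mapped over $N_Z^H$.

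Let $\hat\nu$ be the one-point compactification of $\nu|_{Y\setminus B}$. Let $\hat\nu_Z^H$ be the wedge summand of $\hat\nu^H$ which lies over $N_Z^H$. Call a based $\Gamma$-map $P/A\to\hat\nu$ \emph{admissible} if it sends $H$-fixed points into $\hat\nu_Z^H$ for all finite $H$.

\emph{Step 1: $\CP_Z(\X,\Y)$ is the set of admissible homotopy classes of admissible maps.} Let $\lambda_\varepsilon\colon\nu\to\hat\nu$ collapse $\partial_\varepsilon$ and stretch the open $\varepsilon$-discs radially onto the fibres. Given $g$, extend $\lambda_\varepsilon g$ by the base point on $A^+$. This gives an admissible map $\bar g$, whose class does not depend on $\varepsilon$.

Conversely, choose an $O(n)$-homotopy $r_t$ of $P'$ which starts at the identity, fixes $B$, and ends with a map sending a closed neighbourhood $B'$ of $B$ into $B$. It acts on $\nu$ and $\hat\nu$ without changing the $n$-planes, so it preserves admissibility. Given an admissible map $h$, put
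\[
U=h^{-1}(\hat\nu\setminus*),\qquad A^+=h^{-1}(*\cup\nu|_{B'}\cup\{|s|\geq1\}),\qquad g=r_1h.
\]
This is a map in $\CP_Z$, because $A^+$ is the preimage of a neighbourhood of the base point.

Both constructions also apply to homotopies. Starting from $h$ we return to $\lambda_1r_1h$, which is admissibly homotopic to $h$. Starting from $g$ we return to the map obtained by deforming $g$ to $r_1g$, enlarging $A^+$, shrinking $U$ and stretching $s$. None of these operations changes the class of $g$.

\emph{Step 2: comparison with $T(\xi)$.} Admissible maps are the strict maps from the fixed point presheaf of $P/A$ to the presheaf $\hat\nu_Z$. The source is a cell complex, so these compute the derived mapping space, as in Elmendorf's theorem \cite{Elm83}.

The inclusion of $\partial_\varepsilon$ into $\nu\setminus J_0=\nu|_{Y\setminus J}\cup\{s\neq0\}$ is a $\Gamma$-equivalence. Indeed both spaces are homotopy pushouts of the two displayed pieces, and the inclusion is an equivalence on the pieces and on their intersection. As $\partial_\varepsilon\subset\nu$ is a $\Gamma$-cofibration, $\lambda_\varepsilon$ identifies $T(\xi)$ with $P\times\hat\nu_Z$. So the classes of admissible maps are the elements of $[\pair{X,A},T(\xi)]$.

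Finally $K$ is disjoint from $A^+$, so $\PT(g)$ is also the composite
\[\pair{P,A}\to\pair{P,A^+}\simeq\pair{U,U\cap A^+}\to T(\xi).\]
The map of pairs $\bar g\colon(P,A^+)\to(\hat\nu,*)$ extends $\lambda_\varepsilon g$. Therefore it represents $\PT(g)$.
\end{proof}

\subsection{Stable maps}
We can now prove the main theorem of this section.

\begin{theorem}\label{thm:ff}
The functors $\Th_*$ on $\OrbSp$ and $\Th_\N$ on $\RepOrbSp$ are fully faithful.
\end{theorem}

\begin{proof}
Suppose first that $\xi$ and $\zeta$ are ample, and let $\rho$ be an ample bundle on $X$. Let $w_k\colon\X_k\to\X$ be the $k$-fold composite of Thom maps for $\rho$. Put $V_k=\xi\oplus k\rho$ and $T_k=\pair{X,A}\wedge S^{k\rho}$. Construction~\ref{con:T} commutes with pullback to the disc bundles, so we have maps
\begin{align*}
\CP_Z(\X_k,\Y)\cong[T_k,T(V_k)]&\xrightarrow{\ \alpha\ }[\Sigma^\infty T_k,\Sigma^\infty T(V_k)]\cong[\CL_\X,\Lambda(W(V_k))]\\
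&\xrightarrow{\ \beta\ }[\CL_\X,p_X^*\Th_Z\Y]\cong[\Th_Z\X,\Th_Z\Y].
\end{align*}
The first bijection is Lemma~\ref{lem:unstable} and the second is \eqref{eq:T}. By (b) these maps are compatible with increasing $k$, where the transition maps of the second and third terms are $u\mapsto\sigma\circ(u\wedge S^\rho)$. By (a) the composite sends $g$ to $\Th_Z(g)\Th_Z(w_k)^{-1}$. We claim that $\alpha$ and $\beta$ become bijective in the colimit over $k$.

For $\alpha$ we use Lemma~\ref{lem:SW}. A stable map $T_k\to T(V_k)$ comes from an unstable one after smashing with some $S^{l\rho}$. Composing with $\sigma^l$ shows that its image at stage $k+l$ is in the image of $\alpha$. In the same way, two unstable maps which are stably homotopic agree at a later stage.

For $\beta$, consider a faithful point $x\colon\B H\to X$ and any point $y\colon\B H\to Y$ which agrees with it in $Z$. The fibre of $W(V_k)\to X\times_ZY$ over $(x,y)$ is the space of $H$-equivariant embeddings $\zeta_y\to(V_k)_x$. Since $x$ is faithful and $\rho$ is ample, the $(V_k)_x$ exhaust a complete $H$-universe. So the colimit of these spaces is contractible, and $\colim_kW(V_k)\to X\times_ZY$ is an orbital equivalence over $X$. By Proposition~\ref{prop:key},
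\[
\colim_k\Lambda(W(V_k))\to p_X^*\Th_Z\Y
\]
is an orbital equivalence. As $\CL_\X$ is finite, the claim follows. We have shown that
\begin{equation}\label{eq:main}
\colim_k\CP_Z(\X_k,\Y)\cong[\Th_Z\X,\Th_Z\Y].
\end{equation}

Every object receives a Thom map from one whose bundle is ample. Hence \eqref{eq:main} implies fullness, and for faithfulness we may assume that $\zeta$ is ample. By Lemma~\ref{lem:ore}, two morphisms with the same image have the form $gw^{-1}$ and $g'w^{-1}$. We may assume that the source of $w$ has an ample bundle. Applying \eqref{eq:main} to this source gives $gw_k=g'w_k$ for some $k$, so the two morphisms agree.
\end{proof}

\section{Finite objects}\label{sec:image}

In this section we determine the images of the two functors and deduce Theorems~\ref{A} and~\ref{B}. Following \cite[Example 1.1]{Par23}, we fix compact orbifolds with boundary and embeddings $R_1\to R_2\to\cdots$ which exhaust $R(*)$ up to homotopy, so that $\N\simeq\colim R_i$.

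\begin{proposition}\label{prop:image}
The essential image of $\Th_\N$ consists of the finite objects of $\Sp(\N)$.
\end{proposition}

\begin{proof}
The map $X\to\N$ is faithful, so $\Th_\N\X$ is a finite object of $\Sp(\N)$. The image contains the objects $\Sigma^\infty_+\B G$, and it is closed under desuspension, which adds a trivial line to $\xi$. It remains to show that it is closed under cofibres.

We have $\Sp(\N)\simeq\lim\Sp(R_i)$. Equivalently, $\Sp(\N)$ is the colimit in $\mathrm{Pr}^{\mathrm L}$ along the left adjoints, which preserve compact objects. Passing to compact objects commutes with this colimit \cite[Lemma 7.3.5.10]{HA}. So for any morphism $u\colon\Th_\N\X\to\Th_\N\Y$ there are representable maps $j\colon X\to R_i$ and $j'\colon Y\to R_i$ such that $u$ comes from a morphism $j_!\CL_\X\to j'_!\CL_\Y$.

Choose an ample bundle $\rho$ on $R_i$, and embed $\xi$ and $\zeta$ into the pullbacks of some $k\rho$. Using the complements we can write the source and target as $T\otimes S^{-k\rho}$ and $T'\otimes S^{-k\rho}$, with $T,T'\in\Spc(R_i)_*$ finite. By Lemma~\ref{lem:SW}, after increasing $k$ the morphism comes from a map $T\to T'$, whose cofibre is again finite.

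Write $R_i=P/\Gamma$ with $P$ the frame bundle of $\rho$. By (O2), a finite object of $\Spc(R_i)_*$ has the form $\pair{M/\Gamma,P/\Gamma}$, for a finite relative $\Gamma$-cell complex $(M,P)$ with a retraction to $P$. Hence the cofibre of $u$ is $\Th_\N((M/\Gamma,P/\Gamma)^{-k\rho})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The equivalence is given by Theorem~\ref{thm:ff} and Proposition~\ref{prop:image}. By (O1), it sends the sequence $(A,B)^{-\xi}\to(X,B)^{-\xi}\to(X,A)^{-\xi}$ of a triple to a cofibre sequence. The finite objects form a stable subcategory of compact generators, so their Ind-completion is $\Sp(\N)$.
\end{proof}

\begin{remark}
One may also stabilize representable maps using only bundles on finite subcomplexes of $R(*)$, by a direct limit over these subcomplexes and bundles. The proof of Proposition~\ref{prop:image} shows that this again gives the finite objects of $\Sp(\N)$, so the two ways of stabilizing agree.
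\end{remark}

Let $p\colon\N\to*$ be the projection. The inclusion $\Sp(\N)\subset\Sp_\gl(\N)$ is a limit over $\Orb^{\op}$ of the inclusions of Theorem~\ref{thm:lin}, whose right adjoints commute with faithful restrictions. Its right adjoint is therefore given by evaluation at the faithful points. It follows that $\mathrm L$ is the restriction of $p_!$ to $\Sp(\N)$.

For an object $E$ of $\Sp(\N)$ or $\Sp_\gl$, we write $\Phi^GE$ for the geometric fixed points of its underlying $G$-spectrum. If $E\in\Sp_\gl$, its lax structure maps induce inflations $\Phi^{G/N}E\to\Phi^GE$.

\begin{lemma}\label{lem:split}
For $F\in\Sp(\N)$, the inflations $\Phi^{G/N}\mathrm LF\to\Phi^G\mathrm LF$ are split injective.
\end{lemma}

\begin{proof}
The unit and the inflations give a natural map $\bigoplus_{N\trianglelefteq G}\Phi^{G/N}F\to\Phi^G\mathrm LF$, and both sides preserve colimits in $F$. For $F=\Sigma^\infty_+\B K$ it is, by (G3), the suspension spectrum of the equivalence
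\[\coprod_N\Orb(\B(G/N),\B K)\simeq\Glo(\B G,\B K).\]
So it is an equivalence for all $F$. Under these decompositions, inflations are inclusions of summands.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The functor $\Th_*$ is fully faithful by Theorem~\ref{thm:ff}. Applying Construction~\ref{con:Th} to $E$ and to $p^*E$ gives the same groups and the same maps $g^*$. So $\Th_*\cong\mathrm L\Th_\N$ on $\RepOrbSp$, and Proposition~\ref{prop:image} describes the image. Its objects are compact by (G2). They generate, because the objects $\Th_*\B G$ corepresent the groups $\pi_0^G$.

In a triangulated category every morphism is a weak kernel. We show that the quotient map $q\colon\B C_4\to\B C_2$ is not a weak kernel in $\OrbSp$. Suppose that it is a weak kernel of $h\colon\B C_2\to\X$. Regard $h$ as a class in $\pi_0^{C_2}\Th_*\X$. Its inflation along $q$ vanishes. So its restriction to the trivial group vanishes, and by Lemma~\ref{lem:split} so does its image in $\pi_0\Phi^{C_2}$. These two maps are jointly injective after rationalization, so $nh=0$ for some $n\geq1$.

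It follows that $n$ times the identity of $\B C_2$ factors through $q$. Now apply $\pi_0\Phi^{C_2}$, which sends $\B K$ to $\mathbb Z[\Hom(C_2,K)]$ for abelian $K$. Multiplication by $n$ on $\mathbb Z[\Hom(C_2,C_2)]$ has rank two. The map induced by $q$ has rank one, since every composite $C_2\to C_4\to C_2$ is trivial. This is a contradiction.
\end{proof}

\section{Duality}\label{sec:dual}

We now turn to Theorem~\ref{C}. Throughout $Z=\N$, and we identify $\RepOrbSp$ with its image in $\Sp(\N)$. Orbifolds may have boundary. We use Pardon's involution to construct the trace and fundamental classes, and then follow the classical proof of Poincar\'e duality \cite[\S3.3]{Hat02}.

\subsection{The trace}

\begin{construction}
Choose representatives in $\Sp(\N)$ of the morphisms $DR_{i+1}\to DR_i$, and put
\[
\textstyle\int F=\colim_i\map(DR_i,F).
\]
This functor preserves colimits. Since $\one\simeq\colim R_i$, for finite $\X$ we have natural isomorphisms
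\begin{equation}\label{eq:trace}
\textstyle\pi_0\int D\X\cong\colim_i[\X,R_i]\cong[\X,\one].
\end{equation}
For a compact orbifold $X$, the \emph{fundamental class} $[X]\in\pi_0\int(X,\partial X)^{-TX}$ is the class which corresponds to the canonical map $1\colon X\to\one$.
\end{construction}

\begin{remark}\label{rem:bordism}
By Theorem~\ref{B} we have $[\X,\one]\cong\Hom_{\OrbSp}(\X,*)$. This is the group which \cite[\S1.3]{Par23} attaches to $\X$ and the global sphere spectrum. The Pontryagin--Thom isomorphism \cite[Theorem 1.4]{Par23} identifies that group naturally with $\Omega_0^{\mathrm{fr}}(D\X)$. So on finite objects $\pi_*\int$ is framed bordism, and in particular it has a description which does not involve $D$.
\end{remark}

An embedding $i\colon X\to Y$ of compact orbifolds, with $X$ meeting $\partial Y$ transversely in a part of $\partial X$, has a collapse map
\[q_i\colon(Y,\partial Y)^{-TY}\to(X,\partial X)^{-TX}.\]
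It is given by the projection of a tubular neighbourhood, the inclusion $TX\subset TY$ and the normal coordinate. For the zero section of a disc bundle it is the Thom map.

\begin{lemma}\label{lem:collapse}
We have $(q_i)_*[Y]=[X]$.
\end{lemma}

\begin{proof}
If $X$ lies in the interior of $Y$, then $q_i=Di$ by (D2), and the claim is the identity $1\circ i=1$. In general, attach an outer collar to $Y$ to obtain $Y^+$. The collapse for $X\subset Y^+$ is the collapse for $Y\subset Y^+$ followed by $q_i$, and the first case applies to these two embeddings.
\end{proof}

\begin{lemma}\label{lem:local}
Let $x\colon\B G\to\N$ be the faithful point and let $F\in\Sp_G$. The map $F^G\to\int x_!F$ given by $u\mapsto(x_!u)_*[\B G]$ is an equivalence.
\end{lemma}

\begin{proof}
Both sides preserve colimits, so it suffices to show that the map is bijective on $\pi_0$ for $F=\Sigma^nG/H_+$ and all $n\in\mathbb Z$. The source is then $\pi^H_{-n}(\one)$ by the Wirthm\"uller isomorphism. By (D1) we have $x_!F\cong D(\Sigma^{-n}\B H)$, so by \eqref{eq:trace} the target is isomorphic to the same group. This group is finitely generated by the tom Dieck splitting. It is therefore enough to prove surjectivity.

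Write $x_!F=\Y=(D^k\times\B H,S^{k-1}\times\B H)^{-\R^l}$ with $n=k-l$. By the definition of $\int$, every class in the target is $g_*[X]$ for a compact orbifold $X$, namely some $R_i$, and a morphism $g\colon(X,\partial X)^{-TX}\to\Y$. By Lemmas~\ref{lem:ore} and~\ref{lem:collapse} we may replace $X$ by a disc bundle and assume that $g$ is a map.

Let $K$ be as in \eqref{eq:Thg}. Choose a compact codimension zero suborbifold $X'\subset U\setminus\partial X$ which contains $K$ in its interior. The composite $X'\to D^k\times\B H\to\B G$ is representable, so $X'=M/G$ for a compact $G$-manifold $M$. By \eqref{eq:Thg}, $g$ is the collapse onto $X'$ followed by $x_!u'$, for a map of $G$-spectra $u'\colon(M,\partial M)^{-TM}\to F$. Hence $g_*[X]=(x_!u')_*[X']$.

Finally embed $M$ in the open unit disc of a $G$-representation $V$, and let $t\colon\one\to(M,\partial M)^{-TM}$ be the resulting collapse of $G$-spectra. Applying Lemma~\ref{lem:collapse} to the embeddings of $\B G$ and $X'$ into $\DD V/G$ gives $(x_!t)_*[\B G]=[X']$. So $g_*[X]$ is the image of $u't\in\pi_0^GF$.
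\end{proof}

\subsection{Poincar\'e duality}

\begin{construction}
Fix a compact orbifold $X$ and $F\in\Sp(X)$. For an open set $U\subset X$, put $Q(U)=\pair{U,U\cap\partial X}\in\Spc(X)_*$ and
\[
H_c(U)=\colim_{K\subset U}\map(c_K,F),\qquad H(U)=\textstyle\int p_{X!}(Q(U)\otimes S^{-TX}\otimes F),
\]
where $K$ runs through the compact subsets of $U$. Excision and the diagonal give maps
\[
Q(X)\to Q(X)/Q(X\setminus K)\xleftarrow{\ \sim\ }Q(U)/Q(U\setminus K)\to Q(U)\wedge c_K,
\]
natural in $K$ and $U$. So a map $c_K\to F$ induces a map $Q(X)\to Q(U)\otimes F$. Evaluating on a fixed representative of $[X]$ defines a map of spectra $H_c(U)\to H(U)$, natural in $U$ and $F$.
\end{construction}

\begin{proposition}\label{prop:PD}
The map $H_c(U)\to H(U)$ is an equivalence for every open set $U\subset X$.
\end{proposition}

\begin{proof}
Both functors preserve increasing unions and send the square of a union $U_1\cup U_2$ to a pushout. For $H$ this is (O1). For $H_c$, note that (O1) makes the square formed by $c_{K_1\cup K_2}$, $c_{K_1}$, $c_{K_2}$ and $c_{K_1\cap K_2}$ a pushout. As the $K_j\subset U_j$ vary, the sets $K_1\cup K_2$ and $K_1\cap K_2$ are cofinal in $U_1\cup U_2$ and $U_1\cap U_2$.

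Suppose first that $U=C/G$ lies in a linear chart, where $C$ is a bounded convex invariant open subset of a representation $V$ or of a half-space $V\times[0,\infty)$. If $C$ meets the boundary, choose a fixed point $0\in C$ on the boundary; otherwise choose any fixed point. The closure of $C$, scaled about $0$ by factors less than one, gives a cofinal family of compact sets $K$, and for these $c_K\simeq c_{\{0\}}$.

If $C$ meets the boundary, then $C$, its boundary face and $C\setminus0$ are all equivariantly contractible, and both sides vanish. Otherwise let $x\colon\B G\to X$ be the point $0$. The map is then
\[
\map_G(S^V,F_x)\to\textstyle\int(p_Xx)_!(S^{-V}\otimes F_x).
\]
It is given by evaluation on the image of $[X]$ under the collapse onto $\B G$, which is $[\B G]$ by Lemma~\ref{lem:collapse}. So it is an equivalence by Lemma~\ref{lem:local}.

Now fix a chart, and consider the invariant bounded open sets in it which have finitely many components, all convex. Their quotients are finite disjoint unions of sets $C/G$ as above. This class is closed under intersection, and it contains the orbits of all small balls. By induction and passage to unions, the claim holds for every open subset of a chart. Since $X$ is covered by finitely many charts, a second induction gives the claim for all $U$.
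\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The statement on framed bordism is Remark~\ref{rem:bordism}. Let $\X=(X,A)^{-\xi}$ and $F\in\Sp(\N)$, and put $A'=\partial X\setminus A^\circ$. Apply Proposition~\ref{prop:PD} to $U=X\setminus A'$ and the coefficients $S^{TX}\otimes S^{-\xi}\otimes p_X^*F$. The source is
\[
\map(\pair{X,A'}\otimes S^\xi\otimes S^{-TX},p_X^*F)\simeq\map(D\X,F).
\]
Since $Q(U)\simeq\pair{X,A}$, the projection formula identifies the target with $\int(\X\otimes F)$. This gives the equivalence, naturally in $F$. By construction it sends the identity of $D\X$ to the class $\gamma_\X=(\delta_X)_*[X]$, where
\[
\delta_X\colon(X,\partial X)^{-TX}\to\X\otimes D\X
\]
is induced by the diagonal of $X$.

Let $i\colon\X\to\Y$ be an embedding as in (D2). By the Yoneda lemma, naturality in $i$ is the identity
\[(i\otimes1)_*\gamma_\X=(1\otimes Di)_*\gamma_\Y\quad\text{in }\textstyle\pi_0\int(\Y\otimes D\X).\]
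By Lemma~\ref{lem:collapse}, the two sides are the images of $[Y]$ under $(i\otimes1)\delta_Xq_i$ and $(1\otimes Di)\delta_Y$. Both maps begin by collapsing $Y$ onto a tubular neighbourhood $\nu$ of $X$. Identify $D\X$ with the corresponding Thom object on $\nu$. The two maps then continue with $v\mapsto(0\cdot v,v)$ and $v\mapsto(v,v)$ respectively, as maps $\nu\to Y\times\nu$. The homotopy $v\mapsto(tv,v)$ is representable in each coordinate and preserves the relevant subspaces. Therefore the two maps are homotopic.
\end{proof}

\begin{remark}
The class $\gamma_\X$ is symmetric in its two factors. So the last argument also gives naturality in collapse maps, and in particular in the Thom maps which relate different presentations of one orbispectrum.
\end{remark}

\end{document}
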